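\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb R}
\newcommand{\mN}{\mathbb N}
\newcommand{\mS}{\mathbb S}
\newcommand{\mL}{\mathbb L}
\newcommand{\mX}{\mathbb X}
\newcommand{\bC}{\mathbf C}
\newcommand{\sA}{\mathscr A}
\newcommand{\sL}{\mathscr L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Schauder's estimates by Bernstein's method]{Schauder's estimates for singular L\'evy measures by Bernstein's method}
\author{Claude}
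\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hao, Wang and Wu on existence, uniqueness and Schauder's estimates for
$$
\p_tu=\sL^{(\alpha)}_{\kappa,\sigma}u+b\cdot\nabla u+f,\quad u(0)=0.
$$
Here $b$ is a possibly unbounded H\"older drift, and $\sL^{(\alpha)}_{\kappa,\sigma}$ is an operator with variable coefficients built on an arbitrary non-degenerate $\alpha$-stable L\'evy measure. The proof applies the ordinary maximum principle to the squared gradient of each Littlewood--Paley block of $u$. Non-degeneracy enters through one pointwise inequality, which follows from the fundamental theorem of calculus along rays.
\end{abstract}

\maketitle

\section{Introduction}

For a uniformly elliptic equation $a_{ij}\p_i\p_ju+b_i\p_iu=f$ in $\mR^d$ with coefficients in the H\"older space $\bC^\beta$, the classical Schauder theory gains two derivatives:
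$$
\|u\|_{\bC^{2+\beta}}\le c\,(\|u\|_\infty+\|f\|_{\bC^\beta}),
$$
see \cite{Kr}. A nonlocal operator of order $\alpha$ should gain $\alpha$ derivatives, and it does when its kernel is comparable to $|z|^{-d-\alpha}$ (see \cite{DK,MP}). The problem is harder when the L\'evy measure is singular, and when $\alpha<1$, so that the drift has higher order than the diffusion.

Both difficulties are present in the equation
\begin{equation}\label{PDE}
\p_tu=\sL^{(\alpha)}_{\kappa,\sigma}u+b\cdot\nabla u+f,\quad u(0)=0,
\end{equation}
on $\mR_+\times\mR^d$, where
$$
\sL^{(\alpha)}_{\kappa,\sigma}g(x):=\int_{\mR^d}\Big(g(x+\sigma(t,x)z)-g(x)-\sigma(t,x)z^{(\alpha)}\cdot\nabla g(x)\Big)\kappa(t,x,z)\,\nu(\dif z).
$$
Here $z^{(\alpha)}:=z\one_{\alpha\in(1,2)}+z\one_{|z|\le1}\one_{\alpha=1}$, and $\nu$ is a fixed non-degenerate $\alpha$-stable L\'evy measure (Subsection \ref{Levy}). It may, for example, be carried by the coordinate axes. The coefficients are Borel measurable and satisfy the following conditions, for some $c_0\ge1$ and all $t\ge0$, $x,y,z,\xi\in\mR^d$.

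\medskip\noindent
{\bf (H$^\beta_\kappa$)}\ $c_0^{-1}\le\kappa\le c_0$ and $|\kappa(t,x,z)-\kappa(t,y,z)|\le c_0|x-y|^\beta$. If $\alpha=1$, then also $\int_{r\le|z|\le R}z\,\kappa(t,x,z)\nu(\dif z)=0$ for $0<r<R<\infty$.

\smallskip\noindent
{\bf (H$^\gamma_\sigma$)}\ $c_0^{-1}|\xi|^2\le|\sigma(t,x)\xi|^2\le c_0|\xi|^2$ and $\|\sigma(t,x)-\sigma(t,y)\|\le c_0|x-y|^\gamma$.

\smallskip\noindent
{\bf (H$^\beta_b$)}\ $|b(t,0)|\le c_0$, and $|b(t,x)-b(t,y)|\le c_0|x-y|^\beta$ whenever $|x-y|\le1$.

\medskip
For $\alpha<1$ and $\alpha+\beta>1$, Schauder's estimates with drift go back to Silvestre \cite{Si}, who treated the fractional Laplacian. For singular measures, Chen, Zhang and Zhao \cite{CZZ} proved estimates in $L^p$-based Besov spaces with $p<\infty$. Chaudru de Raynal, Menozzi and Priola \cite{CMP} proved H\"older estimates with unbounded drift when $\sigma$ is the identity and $\alpha>1/2$. Hao, Wang and Wu then allowed $\sigma$ to depend on $x$. The purpose of this paper is to give a simpler proof of their result. We write $\mL^\infty_T(\bC^p):=L^\infty([0,T];\bC^p)$, $\mL^\infty_{loc}(\bC^p):=\bigcap_{T>0}\mL^\infty_T(\bC^p)$ and $\mL^\infty_T:=L^\infty([0,T]\times\mR^d)$.

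\begin{theorem}[{\cite[Theorem 1.1]{HWW}}]\label{main}
Let $\alpha\in(1/2,2)$, $\gamma\in(\frac{1-\alpha}{\alpha}\vee0,1]$ and $\beta\in((1-\alpha)\vee0,(\alpha\wedge1)\gamma)$, with $\alpha+\beta\notin\mN$. Assume {\bf (H$^\beta_\kappa$)}, {\bf (H$^\gamma_\sigma$)} and {\bf (H$^\beta_b$)}. For each $f\in\mL^\infty_{loc}(\bC^\beta)$, equation \eqref{PDE} has exactly one classical solution $u$ (Definition \ref{def}). For every $T>0$ it satisfies
\begin{equation}\label{est}
\|u\|_{\mL^\infty_T(\bC^{\alpha+\beta})}\le c\|f\|_{\mL^\infty_T(\bC^\beta)},\qquad \|u\|_{\mL^\infty_T}\le T\|f\|_{\mL^\infty_T},
\end{equation}
where $c$ depends only on $T,c_0,d,\alpha,\beta,\gamma$ and the fixed measure $\nu$.
\end{theorem}

The proof in \cite{HWW} rests on weighted estimates for the Littlewood--Paley blocks of the density of a time-inhomogeneous jump process. It freezes the coefficients along the characteristics of $b$, and then reaches unbounded drifts by a cutoff and a commutator estimate. Existence comes from the continuity method, started from a solvability argument in another paper.

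A second method avoids densities. One applies a block $\Delta_j$ to the equation, bounds the commutator, and shows that the operator is coercive at a maximum point of $|\Delta_ju|$. This frequency localized maximum principle is due to Wang and Zhang \cite{WZ}, and Ling and Zhao \cite{LiZ} used it to prove Schauder's estimates for absolutely continuous L\'evy measures. It does not apply directly to singular measures. Li and Zhao \cite{LZ}, whose work is the closest to ours, recently overcame this. They split each block into cones adapted to $\nu$, locate the spectrum of its restrictions to lines, and prove a one-dimensional principle by compactness and analyticity. They obtain the a priori estimate for smooth solutions, for all $\alpha\in(0,1)$, with a translation invariant operator and bounded drift, and they remark that the method extends to variable kernels. For second order operators, Choi and Ryu \cite{CR} recover the principle by constructing equivalent norms.

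We keep the block and the commutator from this second method, but we need no frequency localized maximum principle. As in Bernstein's classical technique, we write the equation for $|\nabla\Delta_ju|^2$. It contains a dissipation term $\Gamma$, and for every smooth bounded $v$, at every point and for every $R>0$,
\begin{equation}\label{idea}
|\nabla v|^2\lesssim R^\alpha\,\Gamma(\nabla v)+R^{-2}\|v\|_\infty^2 .
\end{equation}
The reason is that if $\nabla v$ stayed close to a large vector along all the rays charged by $\nu$, then $v$ would grow along one of them. With $R\asymp2^{-j}$, the ordinary maximum principle, which is needed for uniqueness anyway, then gives the estimate. The argument is the same for all $\alpha$, and variable coefficients and unbounded drifts need no localization. It is also unaffected by an extra term $\eps\Delta u$, so existence follows by vanishing viscosity.

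For the fractional Laplacian, \eqref{idea} is a form of the nonlinear lower bound of Constantin and Vicol \cite[Theorem 2.5]{CV}, who also used it in the equation for a squared gradient. A similar inequality for differentiable kernels appears in \cite[Section 3.1]{RTW}, within the nonlocal Bernstein technique begun in \cite{CDV}. Those proofs use the smoothness of the kernel. Our observation is that integrating along rays proves \eqref{idea} for every non-degenerate stable measure, and that this is enough for Theorem \ref{main}.

\begin{remark}\label{ext}
We never use the cancellation condition for $\alpha=1$. The bound $\beta<(\alpha\wedge1)\gamma$, beyond $\beta<1$, serves only to control the dependence of $\sigma$ on $x$ in Lemma \ref{freeze}(ii). So if $\sigma=\sigma(t)$, the same proof gives Theorem \ref{main} for all $\alpha\in(0,2)$ and $\beta\in((1-\alpha)\vee0,1)$ with $\alpha+\beta\notin\mN$. This includes the range of exponents in \cite{LZ}. For general $\sigma$, the condition $\alpha>1/2$ cannot be removed (Remark \ref{sharp}).
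\end{remark}

Section \ref{pre} recalls textbook facts on H\"older spaces, which are the only results we quote, and proves two pointwise estimates. Section \ref{apr} contains the maximum principle and the a priori estimate. Section \ref{exi} constructs the solution.

We use the following conventions.
\begin{itemize}
\item The hypotheses of Theorem \ref{main} are in force, and $T>0$ is fixed.
\item $A\lesssim B$ means $A\le cB$, where $c$ depends only on the quantities listed in Theorem \ref{main} and on the exponents in the statement at hand.
\item $\delta_hg(x):=g(x+h)-g(x)$, $B_M:=\{|x|<M\}$, and $\|\cdot\|$ is the Hilbert--Schmidt norm. Functions of $(t,x)$ are jointly measurable, and time integrals are taken pointwise in $x$.
\end{itemize}

\section{Preliminaries}\label{pre}

\subsection{H\"older spaces and dyadic blocks}
For a non-integer $p>0$ with integer part $k$, the norm of $\bC^p$ is
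$$
\|g\|_{\bC^p}:=\sum_{i=0}^k\|\nabla^ig\|_\infty+\sup_{h\ne0}\frac{\|\delta_h\nabla^kg\|_\infty}{|h|^{p-k}},
$$
and $\bC^p(B_M)$ is defined in the same way. Take a radial $\phi_0\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put $\phi_j:=\phi_0(2^{-j}\cdot)-\phi_0(2^{1-j}\cdot)$ for $j\ge1$. The block $\Delta_j$ is the Fourier multiplier with symbol $\phi_j$. Thus $\Delta_jg=\psi_j*g$ for a real Schwartz function $\psi_j$, and $\psi_j=2^{(j-1)d}\psi_1(2^{j-1}\cdot)$ for $j\ge1$.

Let $0<r<p$ be non-integers. The following facts are standard; see \cite[Chapter 2]{BCD} and \cite[Chapter 3]{Kr}.
\begin{itemize}
\item[(F1)] A bounded continuous $g$ lies in $\bC^p$ if and only if $\sup_{j\ge0}2^{jp}\|\Delta_jg\|_\infty<\infty$, and this supremum is an equivalent norm.
\item[(F2)] Bernstein's inequality: $\|\Delta_jg\|_\infty\le c_d2^{-j}\|\nabla\Delta_jg\|_\infty$ for $j\ge1$.
\item[(F3)] Interpolation: $\|g\|_{\bC^r}\le\eta\|g\|_{\bC^p}+C(\eta,d,r,p)\|g\|_\infty$ for every $\eta>0$.
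\item[(F4)] $\|\e^{t\Delta}g\|_{\bC^p}\lesssim(1+t^{-(p-r)/2})\|g\|_{\bC^r}$. If $p-r\le1$, then $\|\delta_hg\|_{\bC^r}\lesssim|h|^{p-r}\|g\|_{\bC^p}$.
\item[(F5)] Arzel\`a--Ascoli: if $\|g_n\|_{\bC^p}\le C$ and $g_n\to g$ pointwise, then $\|g\|_{\bC^p}\le C$ and $g_n\to g$ in $\bC^r(B_M)$ for every $M$.
\end{itemize}
Let $\mX^p_T$ be the Banach space of continuous functions on $[0,T]\times\mR^d$ with finite norm $\sup_{t\le T}\|u(t)\|_{\bC^p}$. By (F5), for continuous $u$ this supremum equals the essential supremum, and $\mX^p_T\subset C([0,T];\bC^r(B_M))$.

\subsection{L\'evy measures and pointwise estimates}\label{Levy}
An $\alpha$-stable L\'evy measure is given by
$$
\int_{\mR^d}g\,\dif\nu=\int_{\mS^{d-1}}\int_0^\infty g(r\theta)\,\frac{\dif r}{r^{1+\alpha}}\,\Sigma(\dif\theta)
$$
for a finite measure $\Sigma$ on the sphere. It is non-degenerate if $\int|\xi\cdot\theta|^\alpha\Sigma(\dif\theta)>0$ for all $\xi\ne0$. This means that no hyperplane through the origin carries $\Sigma$. Hence, for some $m>0$,
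\begin{equation}\label{nondeg}
\int_{\mS^{d-1}}|\xi\cdot\theta|^2\,\Sigma(\dif\theta)\ge m|\xi|^2,\quad\xi\in\mR^d.
\end{equation}

Let $\sA_t$ denote the operator $\sL^{(\alpha)}_{\kappa,\sigma}+b\cdot\nabla$ at time $t$. For $V\in C_b^\infty(\mR^d;\mR^d)$ put
$$
\Gamma_t(V)(x):=\int_{\mR^d}|\delta_{\sigma(t,x)z}V(x)|^2\,\kappa(t,x,z)\,\nu(\dif z).
$$
From $\delta_h|V|^2=2V\cdot\delta_hV+|\delta_hV|^2$ we get the familiar identity (compare \cite{CC,CV})
\begin{equation}\label{square}
2V\cdot\sA_tV=\sA_t|V|^2-\Gamma_t(V).
\end{equation}
The next lemma is the only place where non-degeneracy is used.

\begin{lemma}\label{key}
There is $c_1=c_1(c_0,m,\Sigma(\mS^{d-1}))$ such that for all $v\in C_b^\infty(\mR^d)$, $R>0$, $t\ge0$ and $x\in\mR^d$,
$$
|\nabla v(x)|^2\le c_1\Big(R^\alpha\,\Gamma_t(\nabla v)(x)+R^{-2}\|v\|_\infty^2\Big).
$$
\end{lemma}

\begin{proof}
Write $V=\nabla v$ and $\sigma=\sigma(t,x)$. For $\theta\in\mS^{d-1}$, the fundamental theorem of calculus gives
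$$
\sigma\theta\cdot V(x)=\frac{v(x+R\sigma\theta)-v(x)}R-\frac1R\int_0^R\sigma\theta\cdot\delta_{r\sigma\theta}V(x)\,\dif r.
$$
By the Cauchy--Schwarz inequality, and since $R^{-1}\le R^\alpha r^{-1-\alpha}$ for $r\le R$,
$$
|\theta\cdot\sigma^{\top}V(x)|^2\le8R^{-2}\|v\|_\infty^2+2c_0R^\alpha\int_0^\infty|\delta_{r\sigma\theta}V(x)|^2\frac{\dif r}{r^{1+\alpha}}.
$$
Integrate against $\Sigma$. Since $\sigma$ and $\sigma^\top$ have the same singular values, \eqref{nondeg} bounds the left side below by $mc_0^{-1}|V(x)|^2$. Since $\kappa\ge c_0^{-1}$, the last term contributes at most $2c_0^2R^\alpha\Gamma_t(V)(x)$.
\end{proof}

Let $\sA_{t,y}$ be the translation invariant operator with the frozen coefficients $\kappa(t,y,\cdot)$, $\sigma(t,y)$ and $b(t,y)$, so that $\sA_tg(x)=\sA_{t,x}g(x)$. Cutting a segment into pieces of length at most one, we get from {\bf (H$^\beta_b$)}
\begin{equation}\label{drift}
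|b(t,y+h)-b(t,y)|\lesssim|h|^\beta+|h|,\qquad|b(t,y)|\lesssim1+|y|.
\end{equation}

\begin{lemma}\label{freeze}
Let $q\in(\alpha\vee1,2)$. For all $g\in\bC^q$, $t\ge0$ and $y,h\in\mR^d$:
\begin{itemize}
\item[(i)] $\|\sA_{t,y}g\|_\infty\lesssim(1+|b(t,y)|)\|g\|_{\bC^q}$;
\item[(ii)] $\|(\sA_{t,y+h}-\sA_{t,y})g\|_\infty\lesssim(|h|^\beta+|h|)\|g\|_{\bC^q}$;
\item[(iii)] if $(g_n)$ is bounded in $\bC^q$ and tends to $0$ pointwise, then $\sup_t|\sA_tg_n(x)|\to0$ for each $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x$ and $\vartheta\in(0,\alpha\wedge1)$. For matrices with $\|a\|\le\sqrt{dc_0}$, put
$$
\Xi_g(a,z):=g(x+az)-g(x)-az^{(\alpha)}\cdot\nabla g(x),\qquad
\omega(z):=\begin{cases}|z|\wedge|z|^\vartheta&\text{if }z^{(\alpha)}=0,\\ |z|^q\wedge|z|&\text{if }z^{(\alpha)}=z.\end{cases}
$$
For every $\alpha$, the exponent in $\omega$ is larger than $\alpha$ near $0$ and smaller than $\alpha$ near infinity. So $\omega\in L^1(\nu)$. We claim that
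\begin{equation}\label{Xi}
|\Xi_g(a,z)-\Xi_g(a',z)|\lesssim\|a-a'\|^\vartheta\,\omega(z)\,\|g\|_{\bC^q}.
\end{equation}
If $z^{(\alpha)}=0$, the left side is $\lesssim\big((\|a-a'\||z|)\wedge1\big)\|g\|_{\bC^q}$. If $z^{(\alpha)}=z$, it equals
$$
\Big|(a-a')z\cdot\int_0^1\delta_{saz+(1-s)a'z}\nabla g(x)\,\dif s\Big|\lesssim\|a-a'\|\,|z|\,(|z|^{q-1}\wedge1)\|g\|_{\bC^q}.
$$
As $\|a-a'\|$ is bounded, \eqref{Xi} follows in both cases.

Taking $a'=0$ gives $|\Xi_g(a,z)|\lesssim\omega(z)\|g\|_{\bC^q}$, which proves (i). For (ii), change the coefficients one at a time. Changing $\kappa$ costs $\lesssim|h|^\beta\|g\|_{\bC^q}$ by the bound just obtained. Changing $\sigma$ costs the same, by \eqref{Xi} with $\vartheta=\beta/\gamma$. For $b$ use \eqref{drift}. In (iii), (F5) gives $\nabla g_n(x)\to0$ and $\sup_a|\Xi_{g_n}(a,z)|\to0$ for each $z$. The latter sequence is dominated by a multiple of $\omega$, so its $\nu$-integral tends to $0$.
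\end{proof}

\section{Schauder's estimates for nonlocal equations}\label{apr}

We use the notion of solution from \cite{HWW}. Boundedness is understood on finite time intervals, as it must be: $f\equiv1$ gives $u=t$.

\begin{definition}[Classical solutions]\label{def}
A continuous function $u$ on $\mR_+\times\mR^d$ is a classical solution of \eqref{PDE} if, for some $q>\alpha\vee1$, it belongs to $\mL^\infty_{loc}(\bC^q)$ and to $C(\mR_+;\bC^q(B_M))$ for every $M$, and
\begin{equation}\label{integral}
u(t,x)=\int_0^t\big(\sA_su(s,x)+f(s,x)\big)\,\dif s\quad\text{for all }(t,x).
\end{equation}
\end{definition}

To prepare for the existence proof, we allow a viscosity $\eps\in[0,1]$:
\begin{equation}\label{visc}
\p_tu=(\eps\Delta+\sA_t)u+f\quad\text{on }[0,T]\times\mR^d.
\end{equation}
Call $w$ \emph{regular} if $w(0)=0$, each $w(\cdot,x)$ is absolutely continuous, and $w\in\mX^p_T$ for some non-integer $p>\alpha\vee1$, with $p>2$ when $\eps>0$. Equations and inequalities involving $\p_tw$ are required to hold, for each $x$, at almost every $t$. By (F5), the classical solutions of \eqref{PDE} are exactly the functions that are regular solutions of \eqref{visc} with $\eps=0$ for every $T$.

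The maximum principle is proved by the usual barrier argument.

\begin{lemma}[Maximum principle]\label{max}
Let $\lambda,K\ge0$. If $w$ is regular and
$$
\p_tw\le(\eps\Delta+\sA_t)w-\lambda w+K,
$$
then $w(t,x)\le K\int_0^t\e^{-\lambda s}\dif s$.
\end{lemma}

\begin{proof}
Replacing $w$ by $\e^{\lambda t}w-K\int_0^t\e^{\lambda s}\dif s$, we may assume $\lambda=K=0$. The function $\Phi(x):=\log(1+|x|^2)$ has a bounded Hessian, $|\nabla\Phi(x)|\lesssim(1+|x|)^{-1}$, and $|\delta_h\Phi|\le\log(2+2|h|^2)$. With \eqref{drift}, this gives $(\eps\Delta+\sA_t)\Phi\le C$ for a constant $C\ge0$.

Suppose that $w$ is positive somewhere. For small $\eta>0$, the function $w-\eta\Phi-\eta(C+2)t$ then attains a positive maximum at some $(t_0,x_0)$, and $t_0>0$. Since $x_0$ is a global maximum point of $w(t_0)-\eta\Phi$,
$$
(\eps\Delta+\sA_s)w(t_0,x_0)\le\eta\,(\eps\Delta+\sA_s)\Phi(x_0)\le\eta C\quad\text{for every }s.
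$$
Apply Lemma \ref{freeze}(iii) to $w(s)-w(t_0)$, and (F5) to its Laplacian if $\eps>0$. We find that $(\eps\Delta+\sA_s)w(s,x_0)\le\eta(C+1)$ for $s$ near $t_0$. Hence, for $s<t_0$ near $t_0$,
$$
w(t_0,x_0)-w(s,x_0)\le\eta(C+1)(t_0-s).
$$
By maximality the left side is at least $\eta(C+2)(t_0-s)$, a contradiction.
\end{proof}

\begin{theorem}[Schauder's estimates]\label{apriori}
Every regular solution $u$ of \eqref{visc} satisfies \eqref{est}, with $c$ independent of $\eps\in[0,1]$.
\end{theorem}

\begin{proof}
Lemma \ref{max}, applied to $\pm u$ with $\lambda=0$, gives the second estimate. For the first, choose $q$ with $\alpha\vee1<q<(\alpha+\beta)\wedge2$ and $u\in\mX^q_T$, and put
$$
N:=\|u\|_{\mL^\infty_T(\bC^q)}+\|f\|_{\mL^\infty_T(\bC^\beta)}.
$$
Fix $j\ge1$, and let
$$
v:=\Delta_ju,\qquad V:=\nabla v=\nabla\psi_j*u,\qquad S:=\|V\|_{\mL^\infty_T}<\infty.
$$
All space derivatives of $v$ are bounded and continuous.

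Convolve the time-integrated form of \eqref{visc} with $\nabla\psi_j$. Fubini's theorem applies, because the right side of \eqref{visc} is $O(1+|x|)$ by Lemma \ref{freeze}(i). Convolution commutes with $\Delta$ and with each frozen operator, and $\int\nabla\psi_j=0$. Therefore
$$
\p_tV=(\eps\Delta+\sA_t)V+G,
$$
where
$$
G(t,x):=\int_{\mR^d}\nabla\psi_j(y)\Big[(\sA_{t,x-y}-\sA_{t,x})u(t,x-y)+f(t,x-y)-f(t,x)\Big]\dif y.
$$
By Lemma \ref{freeze}(ii) and scaling, for almost every $t$ and all $x$,
$$
|G(t,x)|\lesssim N\int_{\mR^d}|\nabla\psi_j(y)|\,(|y|^\beta+|y|)\,\dif y\lesssim2^{(1-\beta)j}N.
$$
We write this as $|G|\le c_22^{(1-\beta)j}N$.

The function $w:=|V|^2$ is regular. By \eqref{square}, the inequality $2V\cdot\Delta V\le\Delta w$ and Lemma \ref{key}, for every $R>0$,
\begin{align*}
\p_tw-(\eps\Delta+\sA_t)w&\le-\Gamma_t(V)+2V\cdot G\\
&\le-\frac{w}{c_1R^\alpha}+\frac{\|v\|_{\mL^\infty_T}^2}{R^{2+\alpha}}+2c_22^{(1-\beta)j}NS.
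\end{align*}
Lemma \ref{max} with $\lambda=(c_1R^\alpha)^{-1}$ now yields
$$
S^2\le c_1R^{-2}\|v\|^2_{\mL^\infty_T}+2c_1c_2R^\alpha2^{(1-\beta)j}NS.
$$
By (F2), $\|v\|_{\mL^\infty_T}\le c_d2^{-j}S$. Take $R:=\sqrt{2c_1}\,c_d2^{-j}$, so that the first term on the right is at most $S^2/2$. Then $S\lesssim2^{(1-\alpha-\beta)j}N$, and so
$$
\|\Delta_ju\|_{\mL^\infty_T}\lesssim2^{-(\alpha+\beta)j}N.
$$
This also holds, trivially, for $j=0$. By (F1), $u\in\mX^{\alpha+\beta}_T$ and
$$
\|u\|_{\mL^\infty_T(\bC^{\alpha+\beta})}\lesssim\|u\|_{\mL^\infty_T(\bC^q)}+\|f\|_{\mL^\infty_T(\bC^\beta)}.
$$
In particular, we may take $q$ to be the midpoint of its interval, independently of $u$. We absorb the $\bC^q$ norm by (F3) and use $\|u\|_{\mL^\infty_T}\le T\|f\|_{\mL^\infty_T}$. This gives the first estimate in \eqref{est}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{exi}

We first record the H\"older continuity of $\sA_tg$.

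\begin{lemma}\label{holder}
Let $q\in(\alpha\vee1,2)$ and $\rho\in(0,\beta]$ with $q+\rho\ne2$. Then
$$
|\delta_h(\sA_tg)(x)|\lesssim(1+|b(t,x)|)\,(|h|^\rho+|h|)\,\|g\|_{\bC^{q+\rho}}.
$$
\end{lemma}

\begin{proof}
We have $\delta_h(\sA_tg)(x)=(\sA_{t,x+h}-\sA_{t,x})g(x+h)+\sA_{t,x}\delta_hg(x)$. Apply Lemma \ref{freeze}(ii) to the first term, and Lemma \ref{freeze}(i) with (F4) to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{max}, applied to the difference of two solutions, gives uniqueness on every $[0,T]$. It therefore suffices to find, for each $T$, a function $u\in\mX^{\alpha+\beta}_T$ that satisfies \eqref{integral} and \eqref{est}. These functions then patch together into a classical solution.

\medskip\noindent
({\it Step 1: the viscous equation.}) Let $b_n$ be the nearest point projection of $b$ onto $\overline{B_n}$. It is bounded, $|b_n|\le|b|$, and it satisfies {\bf (H$^\beta_b$)} with the same $c_0$. Let $\sA^n_t$ be the operator with drift $b_n$, and put $P^n_t:=\e^{t\Delta/n}$.

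Choose $q\in(\alpha\vee1,2)$ with $p:=q+\beta>2$. By Lemmas \ref{freeze}(i) and \ref{holder} and by (F4), for $0<t\le T$,
$$
\|\sA^n_tg\|_{\bC^\beta}\le C_n\|g\|_{\bC^p},\qquad\|P^n_tg\|_{\bC^p}\le C_nt^{-q/2}\|g\|_{\bC^\beta}.
$$
As $q<2$, the map $u\mapsto\int_0^tP^n_{t-s}(\sA^n_su(s)+f(s))\,\dif s$ sends $\mX^p_T$ to itself. In the norm $\sup_t\e^{-\lambda t}\|u(t)\|_{\bC^p}$, its Lipschitz constant is at most $C_n^2\int_0^T\e^{-\lambda s}s^{-q/2}\dif s$, which is less than $1$ for large $\lambda$. So it has a fixed point:
\begin{equation}\label{mild}
u_n(t)=\int_0^tP^n_{t-s}F_n(s)\,\dif s,\qquad F_n(s):=\sA^n_su_n(s)+f(s).
\end{equation}
Insert $P^n_{t-s}F_n(s)=F_n(s)+\frac1n\int_s^t\Delta P^n_{r-s}F_n(s)\,\dif r$. The last integrand is $O((r-s)^{-q/2})$, so Fubini's theorem gives $u_n(t)=\int_0^t(\frac1n\Delta u_n+F_n)(s)\,\dif s$. Thus $u_n$ is a regular solution of \eqref{visc} with $\eps=1/n$ and drift $b_n$. By Theorem \ref{apriori}, it satisfies \eqref{est} with $c$ independent of $n$.

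\medskip\noindent
({\it Step 2: the limit.}) Now write $\alpha+\beta=q+\rho$, with a new $q\in(\alpha\vee1,2)$ and $\rho\in(0,\beta)$. By \eqref{est}, \eqref{drift} and Lemmas \ref{freeze}(i) and \ref{holder}, there is $C$ independent of $n$ such that, for almost every $s$,
\begin{equation}\label{Fn}
|F_n(s,x)|\le C(1+|x|),\qquad|\delta_hF_n(s,x)|\le C(1+|x|)(|h|^\rho+|h|).
\end{equation}
The operator $P^n_{t-s}$ averages against a centred Gaussian of variance at most $2T/n$ in each coordinate. Hence \eqref{mild} and \eqref{Fn} give
\begin{equation}\label{error}
\Big|u_n(t,x)-\int_0^tF_n(s,x)\,\dif s\Big|\le C'(1+|x|)\,n^{-\rho/2}.
\end{equation}
By \eqref{Fn}, the integrals in \eqref{error} are uniformly bounded and equicontinuous on compact subsets of $[0,T]\times\mR^d$. So a subsequence of $(u_n)$ converges locally uniformly to some $u$. By (F5), $u$ belongs to $\mX^{\alpha+\beta}_T$ and satisfies \eqref{est}.

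Fix $x$. For large $n$ we have $b_n(\cdot,x)=b(\cdot,x)$, so Lemma \ref{freeze}(iii) gives $F_n(s,x)\to\sA_su(s,x)+f(s,x)$ along the subsequence. Dominated convergence in \eqref{error} yields \eqref{integral}.
\end{proof}

\begin{remark}\label{sharp}
It is asked in \cite[Remark 1.3]{HWW} whether the condition $\alpha>1/2$ can be dropped. It can when $\sigma=\sigma(t)$, by Remark \ref{ext}. In general it cannot, even for smooth data. Let $\alpha\le1/2$, $d=2$, $\kappa=1$ and $b=0$, let $\Sigma$ have unit masses at $\pm e_1,\pm e_2$, and take
$$
\sigma(x)=\begin{pmatrix}1&\sin x_1\\0&1\end{pmatrix},\qquad f(x)=\cos x_1.
$$
Suppose that $u$ is a classical solution. We may take its exponent $q$ in $(1,1+\alpha)$. Lemma \ref{max} still holds, since it does not use Lemma \ref{freeze}(ii). So $u\le t$, and by uniqueness $u$ does not depend on $x_2$. Put $U(t):=\int_0^tu(s)\,\dif s$ and $Dg:=\int_\mR\delta_rg\,|r|^{-1-\alpha}\dif r$. Then \eqref{integral} reads
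$$
u-t\cos x_1-DU=|\sin x_1|^\alpha\,DU.
$$
Integrating the bound $|\delta_h\delta_rU(t)|\le C_t\min(|r||h|^{q-1},|h||r|^{q-1})$ shows that $DU(t)\in\bC^{q-\alpha}$. So the left side lies in $\bC^{q-\alpha}$. Since $q-\alpha>\alpha$, the right side can lie there only if $DU(t,0)=0$. Then $u(t,0)=t$ for all $t$, so $U(t,\cdot)$ attains its maximum $t^2/2$ at $0$. Now $DU(t,0)=0$ forces $U(t,\cdot)\equiv t^2/2$. Hence $u\equiv t$, which does not solve the equation.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Grundlehren der mathematischen Wissenschaften, Vol. 343. Springer, 2011.

\bibitem{CDV} X. Cabr\'e, S. Dipierro and E. Valdinoci, The Bernstein technique for integro-differential equations. arXiv:2010.00376.

\bibitem{CMP} P.-\'E. Chaudru de Raynal, S. Menozzi and E. Priola, Schauder estimates for drifted fractional operators in the supercritical case. arXiv:1902.02616.

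\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao, Well-posedness of supercritical SDE driven by L\'evy processes with irregular drifts. arXiv:1709.04632.

\bibitem{CR} J.-H. Choi and J. Ryu, A frequency localized maximum principle and its applications to time fractional equations with rough coefficients. arXiv:2610.24476.

\bibitem{CV} P. Constantin and V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications. \emph{Geom. Funct. Anal.}, \textbf{22} (2012), 1289--1321. arXiv:1110.0179.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, A maximum principle applied to quasi-geostrophic equations. \emph{Comm. Math. Phys.}, \textbf{249} (2004), 511--528.

\bibitem{DK} H. Dong and D. Kim, Schauder estimates for a class of non-local elliptic equations. arXiv:1103.5069.

\bibitem{HWW} Z. Hao, Z. Wang and M. Wu, Schauder's estimates for nonlocal equations with singular L\'evy measures. arXiv:2002.09887.

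\bibitem{Kr} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in H\"older Spaces}. Graduate Studies in Mathematics, Vol. 12. American Mathematical Society, 1996.

\bibitem{LZ} Y. Li and G. Zhao, On the Schauder estimates for non-local equations with drift: the supercritical case. arXiv:2608.09051.

\bibitem{LiZ} C. Ling and G. Zhao, Nonlocal elliptic equation in H\"older space and the martingale problem. \emph{J. Differential Equations}, \textbf{314} (2022), 653--699.

\bibitem{MP} R. Mikulevi\v{c}ius and H. Pragarauskas, On the Cauchy problem for integro-differential operators in H\"older classes and the uniqueness of the martingale problem. arXiv:1103.3492.

\bibitem{RTW} X. Ros-Oton, C. Torres-Latorre and M. Weidner, Semiconvexity estimates for nonlinear integro-differential equations. arXiv:2306.16751.

\bibitem{Si} L. Silvestre, On the differentiability of the solution to an equation with drift and fractional diffusion. \emph{Indiana Univ. Math. J.}, \textbf{61} (2012), 557--584.

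\bibitem{WZ} H. Wang and Z. Zhang, A frequency localized maximum principle applied to the 2D quasi-geostrophic equation. \emph{Comm. Math. Phys.}, \textbf{301} (2011), 105--129.

\end{thebibliography}

\end{document}
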